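\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ph}{\mathit{Ph}}
\newcommand{\MT}{\mathit{MT}}
\newcommand{\MTSpin}{\mathit{MTSpin}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cT}{\mathcal T}
\newcommand{\tOmega}{\widetilde\Omega}
\DeclareMathOperator{\Map}{Map}
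\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmFCEP}{Theorem~\ref{FCEP}}
\newtheorem*{thmUniq}{Theorem~\ref{unique}}
\newtheorem*{thmFail}{Theorem~\ref{failure}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{data}[equation]{Data}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The range of the fermionic crystalline equivalence principle]{Invertible phases for arbitrary spatial symmetries and the range of the fermionic crystalline equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debray derived a fermionic crystalline equivalence principle from the Freed--Hopkins ansatz, for compact groups acting linearly on $\R^d$ in Altland--Zirnbauer classes D and A. Manjunath--Calvera--Barkeshli then proposed a formula meant to cover every fermionic symmetry. We derive their formula from the same ansatz for every Lie group acting smoothly on any manifold, hence in all ten classes and for all magnetic space groups, and we show that no other formula works. We then ask whether smoothness can be dropped. It can for $d\le 3$, and in all dimensions for compact groups and for proper cocompact actions of crystallographic groups on $\R^d$. For every $d\ge 4$, however, there is an action on $\R^d$ for which the principle is false.
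\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

An invertible phase of matter may be protected by internal symmetries, which fix every point of space, or by spatial symmetries, such as the point group or space group of a crystal. For internal symmetries, Freed--Hopkins~\cite{FH21} model phases in spatial dimension $d$ by deformation classes of reflection-positive invertible field theories (IFTs). For a symmetry type $H$ these form the group $[\MT H,\Sigma^{d+2}I_\Z]$~\cite{FH21,Gra23}. For spatial symmetries they propose Borel-equivariant Borel--Moore homology~\cite{FH19}. A \emph{crystalline equivalence principle}, first put forward by Thorngren--Else~\cite{TE18}, asserts that the second classification is an instance of the first for a modified symmetry group. For fermions, the content of the principle lies in saying what the modification is.

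Debray~\cite{Deb21} extended the ansatz of~\cite{FH19} so that spatial and internal symmetries can mix, calling the resulting groups \emph{phase homology}, $\Ph_*^G$. He then proved a fermionic crystalline equivalence principle (FCEP) for these groups~\cite[Theorem 2.8]{Deb21}. In his theorem a compact Lie group acts on $\R^d$ by a faithful representation, the Altland--Zirnbauer class is D or A, and the mixing with fermion parity is either trivial or specified by a second representation.

Manjunath--Calvera--Barkeshli~\cite[\S III.A]{MCB23} proposed a general rule on physical grounds. A fermionic symmetry group with bosonic quotient $G_b$ is described by a class $s\in H^1(BG_b;\Z/2)$, which records the antiunitary elements, and a class $\omega\in H^2(BG_b;\Z/2)$, which records the extension by fermion parity. If $w_1$ and $w_2$ are the Stiefel--Whitney classes of the action on space, their effective internal symmetry is
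\begin{equation}
\label{MCB}
 s^\eff=s+w_1,\qquad \omega^\eff=\omega+w_2+w_1(s+w_1).
\end{equation}
This rule has remained an ansatz, and is used as such in~\cite[Ansatz 4.12]{DKS26}. Debray~\cite[\S 7.2]{Deb21} asks whether it agrees with phase homology in general, and whether the other eight classes can be treated.

We answer both questions affirmatively and then find the limits of the principle. Write $\tau=1+s+\omega$ and call this a \emph{twist}. Let $\MT\tau$ be the Madsen--Tillmann spectrum of the corresponding twisted spin structure, and let $\tau^\eff$ be given by~\eqref{MCB}.

\begin{thmFCEP}[Fermionic crystalline equivalence principle]
Let a Lie group $G$ act continuously on a topological $d$-manifold $Y$, and let $\tau$ be a twist on any space over the Borel construction $Y_{hG}$. Suppose that one of the following holds.
\begin{enumerate}
 \item $Y$ and the action are smooth.
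 \item $d\le 3$.
 \item $Y=\R^d$, and $G$ is isomorphic to a crystallographic group and acts properly and cocompactly.
 \item $Y=\R^d$ and $G$ is compact.
\end{enumerate}
Then $\Ph_k^G(Y;\tau)\cong[\MT\tau^\eff,\Sigma^{d+2-k}I_\Z]$ for all $k\in\Z$.
\end{thmFCEP}

Case (1) contains Debray's theorem and the full proposal of~\cite{MCB23}. It allows all ten classes, nonsymmorphic and magnetic space groups, magnetic translations, spatial symmetries acting nontrivially on the internal ones, and curved or noncompact spaces. Case (4) shows that in Debray's setting the representation can be replaced by any action by homeomorphisms, even a wild one or one without fixed points.

The formula is also forced, even if one asks only for abstract isomorphisms in a single dimension.

\begin{thmUniq}
Let $G$ act smoothly on $\R^d$, and let $\tau,\tau'$ be twists on $BG$. If $\Ph_0^\Gamma(\R^d;\varphi^*\tau)$ and $[\MT(\varphi^*\tau'),\Sigma^{d+2}I_\Z]$ are isomorphic groups for every homomorphism $\varphi\colon\Gamma\to G$ from a finitely presented group, then $\tau'=\tau^\eff$.
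\end{thmUniq}

Both sides of the FCEP make sense for every continuous action on a manifold, so one would like to delete the hypotheses (1)--(4) altogether. That statement is false, and it fails as soon as $d=4$.

\begin{thmFail}
The conclusion of Theorem~\ref{FCEP} fails for $k=0$ and $\tau=1$ in each of the following situations:
\begin{enumerate}
 \item for every $d\ge4$, some discrete group acting on $\R^d$;
 \item for all large $d$, some finitely presented group acting freely and properly on $\R^d$;
 \item for all large $d$, the trivial group acting on some topological $d$-manifold.
\end{enumerate}
\end{thmFail}

Thus the bound $d\le3$ is optimal, and in case (4) one can neither weaken compactness to properness nor replace $\R^d$ by an arbitrary manifold.

The proofs have three steps.
\begin{enumerate}
 \item Poincar\'e duality in families identifies phase homology, for every continuous action and every symmetry type, with the Anderson dual of a Thom spectrum (Theorem~\ref{reduction}). Freed--Hopkins use Atiyah duality in this way for constant symmetry types~\cite[\S\S2--3]{FH19}, and Debray treats mixed symmetry types on a representation~\cite[\S1.3]{Deb21}.
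 \item When the tangential spherical fibration comes from a vector bundle, a shear as in~\cite[\S10]{FH21} and~\cite[\S2]{Deb21} produces~\eqref{MCB}. We shear the universal twisted spin structure, which removes the need to go class by class.
 \item For nonsmooth actions the spherical fibration need not come from a vector bundle. For compact groups we use Smith theory to show that it does on every skeleton of $BG$. The counterexamples realize, as a group action, a bundle that violates Rokhlin's theorem.
\end{enumerate}

All of our theorems concern phase homology, and their physical interpretation rests on the ansatz of~\cite{FH19,Deb21}. Other recent forms of the principle address different questions. Stockall--Yu~\cite{SY25} compare invariant families of topological field theories with families over a homotopy quotient, and Yao--Kobayashi~\cite{YK26} treat anomalies of bosonic lattice systems for $d=1,2$. Sheinbaum--Antol\'in Camarena~\cite{SAC26} argue for a non-Borel ansatz, to which our results do not apply.

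\subsection{Reader's guide}
In \S\ref{s_general} we define phase homology without finiteness hypotheses and reduce it to a Thom spectrum. In \S\ref{s_FCEP} we prove the FCEP; the reader who wants only smooth actions can stop after \S\ref{s_shear}. Uniqueness is proved in \S\ref{s_unique} and the counterexamples are built in \S\ref{s_failure}. In \S\ref{s_examples} we recover Debray's theorem and work out further examples, and \S\ref{s_outlook} lists some remaining questions.

\section{Phases on a \texorpdfstring{$G$}{G}-manifold: the general principle}
\label{s_general}

Manifolds are Hausdorff, second countable and without boundary. A Lie group may have any set of components, so every discrete group is allowed. We take $BG$ to be a CW complex and write $p\colon Y_{hG}=EG\times_GY\to BG$. Limits, colimits and fibers are homotopical.

A \emph{local system} on a space is a functor from its fundamental $\infty$-groupoid to spectra. Borel $G$-spectra are local systems on $BG$, and homotopy fixed points are limits over $BG$. A stable spherical fibration $\zeta$ on $B$ gives a local system $\Sph^\zeta$, whose colimit is the Thom spectrum $B^\zeta$~\cite{ABGHR14}. The Anderson dual $I_\Z$ has the property that
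\begin{equation}
\label{IZ}
 0\longrightarrow\Ext(\pi_{n-1}E,\Z)\longrightarrow[E,\Sigma^nI_\Z]\longrightarrow\Hom(\pi_nE,\Z)\longrightarrow0
\end{equation}
is exact for every spectrum $E$. A \emph{symmetry type} is a map $\rho\colon B\to B\Or$. As is customary, we call $[B^{-\rho},\Sigma^{d+2}I_\Z]$ its group of IFTs in spatial dimension $d$, also when $B$ does not come from compact Lie groups.

\subsection{Phase homology}
The definition in~\cite{Deb21} assumes that the one-point compactification of $Y$ is a finite complex over which the coefficients extend. Locally finite chains make these assumptions unnecessary.

Let $L$ be a local system on a locally compact Hausdorff space $Z$. For $A\subset Z$, let $C(Z,A;L)$ be the cofiber of $\colim_AL\to\colim_ZL$, and put
\[
 C^\BM(Z;L)=\lim_{K\subset Z\text{ compact}}C(Z,Z\setminus K;L).
\]
This is covariant for proper maps.

Now let $G$ act on a manifold $Y$ and let $L$ be a local system on $Y_{hG}$. For a singular simplex $\sigma\colon\Delta^n\to BG$, let $Y_\sigma\cong\Delta^n\times Y$ be the pullback of $Y_{hG}$. The assignment $\sigma\mapsto C^\BM(Y_\sigma;L)$ is a functor on the category of simplices of $BG$. It sends every morphism to an equivalence, because the sets $\Delta^n\times K$ are cofinal among compact sets. The fundamental $\infty$-groupoid is the localization of the category of simplices at all morphisms, so this functor is a Borel $G$-spectrum. We denote it $C^\BM(Y;L)$.

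\begin{defn}
An \emph{equivariant local system of symmetry types} on $Y$ is a space $B$ with a map $f=(q,\rho)\colon B\to Y_{hG}\times B\Or$. Let $B_z$ be the fiber of $q$ over $z$, and let $L_f(z)=\Map(B_z^{-\rho},\Sigma^2I_\Z)$. The \emph{phase homology} of $f$ is
\[
 \Ph_k^G(Y;f)=\pi_k\bigl(C^\BM(Y;L_f)^{hG}\bigr).
\]
\end{defn}

The ansatz of~\cite{FH19,Deb21} is that $\Ph_0^G(Y;f)$ is the group of invertible phases on $Y$ with this symmetry. The next lemma shows that our definition extends theirs.

\begin{lem}
\label{agree}
Suppose the one-point compactification $\overline Y$ is a CW complex and $L$ extends to $\overline Y_{hG}$. Then $C(\overline Y,\infty;L)\simeq C^\BM(Y;L)$ as Borel $G$-spectra.
\end{lem}
\begin{proof}
Excision gives maps $C(\overline Y,\infty;L)\to C(\overline Y,\overline Y\setminus K;L)\simeq C(Y,Y\setminus K;L)$. The same construction on each $Y_\sigma$ makes the map to the limit equivariant. It is an equivalence because the contractible open neighborhoods of $\infty$ are cofinal.
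\end{proof}

\subsection{Poincar\'e duality in families}
\label{s_duality}
Let $d=\dim Y$ and $Z=Y_{hG}$. The first projection $Z\times_{BG}Z\to Z$, with the diagonal as section, is a microbundle. By the Kister--Mazur theorem~\cite{Kis64}, in the form for paracompact bases~\cite{Hol67}, the diagonal has a neighborhood $T$ which is an $\R^d$-bundle over $Z$ with the diagonal as zero section. We call $T$ the \emph{tangent bundle} of the action. For a smooth action, a fiberwise Riemannian metric and its exponential map let us take $T$ to be the vector bundle $(TY)_{hG}$.

\begin{prop}
\label{duality}
For every local system $L$ on $Y_{hG}$ there is an equivalence of Borel $G$-spectra
\[
 C^\BM(Y;L)\simeq p_*(\Sph^T\wedge L),
\]
where $p_*$ takes the limit over the fibers of $p$.
\end{prop}
\begin{proof}
A simplex $\alpha\colon\Delta^n\to Z$ determines a section of $Y_{p\alpha}\to\Delta^n$, with compact image $K_\alpha$. Put $D(\alpha)=C(Y_{p\alpha},Y_{p\alpha}\setminus K_\alpha;L)$. The space $Y_{p\alpha}$ is the pullback of $Z\times_{BG}Z$ along $\alpha$, and $\alpha^*T$ is a neighborhood of $K_\alpha$ in it. By excision,
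\[
 D(\alpha)\simeq C(\alpha^*T,\alpha^*T\setminus0;\mathrm{pr}_2^*L),
\]
naturally in $\alpha$. The two projections $T\to Z$ agree on the zero section, which is a weak equivalence, so $\mathrm{pr}_2^*L\simeq\mathrm{pr}_1^*L$ on $T$. Hence $D$ is the local system $\Sph^T\wedge L$.

Projecting the limit that defines $C^\BM(Y_{p\alpha};L)$ to the term $K_\alpha$ gives a map $p^*C^\BM(Y;L)\to D$. We claim that its adjoint $C^\BM(Y;L)\to p_*D$ is an equivalence. This can be checked on underlying spectra, so we may assume that $G$ is trivial.

For $U\subset Y$ open, the same construction gives a map
\[
 \Phi(U)\coloneqq\lim_{K\subset U}C(Y,Y\setminus K;L)\longrightarrow\Psi(U)\coloneqq\lim_UD
\]
which commutes with restriction. Both $\Phi$ and $\Psi$ take a union of two open sets to a pullback square, and an increasing union to a limit. For $\Psi$ this holds because such unions are homotopy colimits. For $\Phi$, take the limit of the Mayer--Vietoris squares of pairs of compact sets $K_i\subset U_i$, and use that every compact subset of $U_1\cup U_2$ has the form $K_1\cup K_2$. The statement on increasing unions holds because a compact set lies in one of the terms.

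If $U$ is a nonempty convex open subset of a chart and $y\in U$, then both sides map by equivalences to $C(Y,Y\setminus y;L)$. So $\Phi(U)\to\Psi(U)$ is an equivalence for these $U$. It is then an equivalence, in turn, for their finite unions, for all open subsets of charts, for finite unions of charts, and for $Y$.
\end{proof}

Taking $L=\Sph$ and using Lemma~\ref{agree} gives the following.

\begin{cor}
\label{euclid}
If $Y=\R^d$, then under $Y_{hG}\simeq BG$ the local system $\Sph^T$ is the Borel $G$-spectrum $\Sigma^\infty\overline Y$.
\end{cor}

\subsection{Reduction to Thom spectra}

\begin{thm}
\label{reduction}
For every continuous action of a Lie group $G$ on a topological $d$-manifold $Y$, and every $f=(q,\rho)\colon B\to Y_{hG}\times B\Or$,
\[
 C^\BM(Y;L_f)^{hG}\simeq\Map\bigl(B^{d-q^*T-\rho},\Sigma^{d+2}I_\Z\bigr).
\]
In particular, if the action is smooth, $\Ph_0^G(Y;f)$ is the group of IFTs in spatial dimension $d$ for the symmetry type $\rho+q^*T-d$.
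\end{thm}
\begin{proof}
By Proposition~\ref{duality} and the invertibility of $\Sph^{T_z}$, the left side is
\[
 \lim_{z\in Y_{hG}}\Map\bigl(\Sph^{-T_z}\wedge B_z^{-\rho},\Sigma^2I_\Z\bigr)\simeq\Map\Bigl(\colim_{z\in Y_{hG}}\ \colim_{b\in B_z}\Sph^{-T_z-\rho(b)},\Sigma^2I_\Z\Bigr).
\]
The iterated colimit is the colimit over $B$, which is $B^{-q^*T-\rho}$. Suspend both arguments $d$ times.
\end{proof}

\begin{rem}
\label{presentation}
The answer depends only on $B$, $\rho$ and $q^*T$. So a normal subgroup acting trivially on $Y$ may be counted either as part of $G$ or as part of the symmetry type. Likewise, a space group acting on $\R^d$ and its point group acting on the quotient torus have the same phase homology.
\end{rem}

\section{The fermionic crystalline equivalence principle}
\label{s_FCEP}

Let $w\colon B\Or\to\cT$ be the second Postnikov stage of $B\Or$. It is a map of infinite loop spaces with fiber $B\Spin$, and $(w_1,w_2)$ identifies the space $\cT$ with $K(\Z/2,1)\times K(\Z/2,2)$. A \emph{twist} on a space $X$ is a map $\tau\colon X\to\cT$. By the Whitney formula, $[X,\cT]$ is the group of expressions $1+s+\omega$, with $s\in H^1(X;\Z/2)$ and $\omega\in H^2(X;\Z/2)$, under multiplication truncated above degree $2$.

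\begin{defn}
Let $V$ be the tautological virtual bundle on $B\Or$. For a twist $\tau$ on $X$, let $B_\tau$ be the fiber of $\tau\cdot w(V)\colon X\times B\Or\to\cT$, and let $\MT\tau=B_\tau^{-V}$.
\end{defn}

The fiber of $B_\tau\to X$ is $B\Spin$. A manifold with this tangential structure has a map to $X$, under which its Stiefel--Whitney classes satisfy $w_1=s$ and $w_2+w_1^2=\omega$.

A \emph{fermionic group} is a Lie group $G_f$ with a central element $(-1)^F$ of order $2$ and a continuous homomorphism $s\colon G_f\to\Z/2$ vanishing on $(-1)^F$. Put $\mu_2=\langle(-1)^F\rangle$ and $G_b=G_f/\mu_2$. With $\omega$ the class of the extension, we get a twist $\tau=1+s+\omega$ on $BG_b$, and $B_\tau$ is the usual symmetry type for internal $G_f$-symmetry; see~\cite{Ste22}. Our convention is that of~\cite{FH21}: time reversal with square $1$ gives $\Pin^-$. The ten Altland--Zirnbauer symmetry types of~\cite[\S9.2]{FH21} all arise this way.

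\begin{data}
\label{thedata}
Fix a Lie group $G$ acting continuously on a topological $d$-manifold $Y$, a space $X$ with a map to $Y_{hG}$, and a twist $\tau$ on $X$.
\end{data}

The composite $B_\tau\to X\times B\Or\to Y_{hG}\times B\Or$ is an equivariant local system of symmetry types. We write $\Ph_*^G(Y;\tau)$ for its phase homology. In the main example, $G_f$ is the full symmetry group of a system and acts on space through a homomorphism $G_b\to G$. Then $X=Y_{hG_b}$, and $\tau$ is pulled back from $BG_b$. This is the mixing construction of~\cite[\S1.3]{Deb21}. It makes no reference to the tangent bundle of $Y$, and when $Y$ is a point it gives the classification for internal $G_f$-symmetry.

The Stiefel--Whitney classes of $T$ are defined by Steenrod squares of the Thom class, so they depend only on $\Sph^T$. The \emph{effective twist} on $X$ is
\begin{equation}
\label{effective}
 \tau^\eff\coloneqq\tau\cdot w(T)^{-1}.
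\end{equation}
Since $w(T)^{-1}=1+w_1+(w_2+w_1^2)$, this is exactly~\eqref{MCB}.

\begin{thm}[Fermionic crystalline equivalence principle]
\label{FCEP}
Given Data~\ref{thedata}, suppose that one of the following holds.
\begin{enumerate}
 \item $Y$ and the action are smooth.
 \item $d\le3$.
 \item $Y=\R^d$, and $G$ is isomorphic to a crystallographic group and acts properly and cocompactly.
 \item $Y=\R^d$ and $G$ is compact.
\end{enumerate}
Then for all $k\in\Z$,
\[
 \Ph_k^G(Y;\tau)\cong[\MT\tau^\eff,\Sigma^{d+2-k}I_\Z].
\]
In cases (1)--(3) these isomorphisms come from an equivalence of spectra.
\end{thm}

\subsection{Shearing, and the smooth case}
\label{s_shear}

\begin{lem}[Shearing]
\label{shear}
For every twist $\tau$ and rank-zero virtual vector bundle $W$ on $X$, there is an equivalence $B_\tau^{-V-W}\simeq\MT(\tau\cdot w(W)^{-1})$.
\end{lem}
\begin{proof}
Let $\tau'=\tau\cdot w(W)^{-1}$. The map $(x,V)\mapsto(x,V+W(x))$ is a self-equivalence of $X\times B\Or$. Because $w$ is an infinite loop map, it pulls $\tau'\cdot w(V)$ back to $\tau\cdot w(V)$. It therefore induces an equivalence of fibers $B_\tau\to B_{\tau'}$, which pulls $V$ back to $V+W$. Take Thom spectra.
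\end{proof}

Say that $T$ is \emph{stably linear} over a space mapping to $Y_{hG}$ if the pullback of $\Sph^{T-d}$ is equivalent to $\Sph^W$ for a virtual vector bundle $W$. In that case $w(W)=w(T)$. So if $T$ is stably linear over $X$, Theorem~\ref{reduction} and Lemma~\ref{shear} give
\begin{equation}
\label{linearcase}
 C^\BM(Y;L_f)^{hG}\simeq\Map\bigl(B_\tau^{d-T-V},\Sigma^{d+2}I_\Z\bigr)\simeq\Map\bigl(\MT\tau^\eff,\Sigma^{d+2}I_\Z\bigr).
\end{equation}
For a smooth action $T$ is a vector bundle, so this proves case (1). For the other cases we have to show that $T$ is stably linear, or nearly so.

\subsection{Crystallographic groups}

\begin{prop}
\label{cryst}
In case (3), $T$ is stably linear over $Y_{hG}$.
\end{prop}
\begin{proof}
Let $\E^n$ be the Euclidean space on which $G$ acts as a crystallographic group, and fix $o\in\E^n$. As the action on $Y$ is proper and cocompact, there is a compactly supported continuous function $c\ge0$ on $Y$ with $\sum_gc(g^{-1}y)=1$ for all $y$. The affine combination
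\[
 u(y)=\sum_{g\in G}c(g^{-1}y)\,g\cdot o
\]
defines a $G$-map $u\colon Y\to\E^n$. The translation lattice $\Lambda\subset G$ is torsion-free of finite index, so it acts freely and cocompactly on $Y$. The induced map $Y/\Lambda\to\E^n/\Lambda$ of closed aspherical manifolds is an isomorphism on $\pi_1$, hence a homotopy equivalence. So $n=d$ and $u$ is a proper homotopy equivalence. It extends to a $G$-map of one-point compactifications which is a homotopy equivalence. By Corollary~\ref{euclid}, the two actions have the same $\Sph^T$, and the action on $\E^n$ is smooth.
\end{proof}

\subsection{Compact groups}
We begin with $p$-groups; in this subsection $p$ denotes a prime. We use the following theorem of Smith and Dotzel--Hamrick~\cite{DH81}; see also~\cite[\S\S III.4--III.5]{tD87}. \emph{If $P$ is a finite $p$-group and $C$ is a finite-dimensional $P$-CW complex with the mod $p$ homology of a sphere, then each fixed set $C^H$ has the mod $p$ homology of a sphere $S^{n(H)}$, and there is a real representation of $P$ whose $H$-fixed subspace has dimension $n(H)+1$ for every $H\le P$.}

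The next lemma is in the spirit of tom Dieck's theory of homotopy representations~\cite{tD87} and of Grodal--Smith's work on spherical fibrations over $BP$ (see~\cite{OY17}). We give a proof because we need it for actions that are not cellular.

\begin{lem}
\label{pgroup}
Let a finite $p$-group $P$ act continuously on a sphere $S$ with a fixed basepoint $*$. Then the Borel $P$-spectrum $\Sigma^\infty S$ is equivalent to the sphere of a virtual real representation.
\end{lem}
\begin{proof}
\emph{Step 1: passing to a cellular action.} Choose an embedding $S\subset\R^m$. Then $y\mapsto(g^{-1}y)_{g\in P}$ embeds $S$ equivariantly in the representation $R=\Map(P,\R^m)$. Let $C$ be the mapping cone of $R\setminus S\to R\setminus*$. Subtraction is an equivariant map of pairs
\[
 (R\setminus*,R\setminus S)\times(S,*)\longrightarrow(R,R\setminus0),
\]
and so gives a map $\Sigma^\infty C\wedge\Sigma^\infty S\to\Sph^R$ of Borel $P$-spectra. This is the pairing which induces Alexander duality~\cite[\S6.2]{Spa66}. Hence $C$ has the homology of a sphere and the map is an equivalence. It suffices to prove the lemma for $C$.

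Invariant open subsets of $R$ are smooth $P$-manifolds, so $C$ has the equivariant homotopy type of a finite-dimensional pointed $P$-CW complex. After suspending twice, we may assume that every $C^H$ is simply connected. The representation given by Dotzel--Hamrick's theorem has a nonzero fixed vector, since $C^P\ne\emptyset$. Removing a trivial summand leaves a representation $\lambda$ with $\dim\lambda^H=n(H)$ for all $H$.

\emph{Step 2: a comparison map.} Apply $p$-completion to the diagram of fixed sets of $C$. Elmendorf's theorem~\cite{Elm83} gives a pointed $P$-map $C\to\widehat C$ with
\[
 \widehat C^H\simeq(C^H)^\wedge_p\simeq(S^{n(H)})^\wedge_p,
\]
which is a mod $p$ homology isomorphism on all fixed sets. Choose a pointed mod $p$ homology isomorphism $S^{\lambda^P}\to\widehat C^P$. A cell $P/H\times D^j$ of $S^\lambda$ has $j\le n(H)$, and $\pi_{j-1}\widehat C^H=0$ for such $j$. So the map extends to a $P$-map $\phi\colon S^\lambda\to\widehat C$.

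We claim that $\phi$ is a mod $p$ homology isomorphism. There is a chain of subgroups from $1$ to $P$, each normal of index $p$ in the next. So it is enough to show that if $H\lhd H'$ has index $p$ and $\phi^{H'}$ is a mod $p$ homology isomorphism, then so is $\phi^H$. Put $K=H'/H$. For $A=S^\lambda$ and $A=C$, the restriction map on reduced Borel cohomology
\[
 \widetilde H_K^j(A^H;\F_p)\longrightarrow\widetilde H_K^j(A^{H'};\F_p)
\]
is an isomorphism for large $j$, because $K$ acts freely on the finite-dimensional complement. The same then holds for $A=\widehat C$. Thus $\phi^H$ induces an isomorphism on $\widetilde H_K^j$ for large $j$. For both its source and its target this group is $H^{j-n(H)}(K;\F_p)\ne0$, and $\phi^H$ acts by its mod $p$ degree. So that degree is nonzero.

\emph{Step 3: removing the completion.} By Step 2, the map $BP\to B\GL_1(\Sph)$ classifying $\Sigma^\infty C\wedge\Sph^{-\lambda}$ becomes null in $B\GL_1(\Sph^\wedge_p)$. Since $\{\pm1\}\to\Z_p^\times$ is injective, it lifts to the universal cover of $B\GL_1(\Sph)$. This cover has finite homotopy groups, so it is the product of its primary parts. The $p$-primary part is the universal cover of $B\GL_1(\Sph_p^\wedge)$, so that component is null. The other components are null because $P$ is a $p$-group. Hence $\Sigma^\infty C\simeq\Sph^\lambda$.
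\end{proof}

To pass to compact groups we use a standard transfer argument; compare~\cite{Fes87}.

\begin{lem}
\label{detect}
Let $G$ be a compact Lie group and $E$ a spectrum with finitely many nonzero homotopy groups, all finitely generated. A class in $E^0(BG)$ which vanishes on every finite subgroup of prime power order is zero.
\end{lem}
\begin{proof}
Since $BG$ has finite type, $E^0(BG)$ is finitely generated. So it suffices to show, for each $p$, that the class vanishes in $E^0(BG)\otimes\Z_p=(E^\wedge_p)^0(BG)$. In the normalizer of a maximal torus, let $N$ be the preimage of a Sylow $p$-subgroup of the Weyl group. The Euler characteristic of $G/N$ is prime to $p$, so by the Becker--Gottlieb transfer~\cite{BG75}, restriction to $(E_p^\wedge)^0(BN)$ is injective. The group $N$ contains an increasing sequence of finite $p$-groups $P_i$ for which $\colim BP_i\to BN$ is a mod $p$ homology isomorphism~\cite[\S6]{DW94}. The groups $(E_p^\wedge)^{-1}(BP_i)$ are finitely generated $\Z_p$-modules, so their $\lim^1$ vanishes. Hence $(E_p^\wedge)^0(BN)=\lim_i(E_p^\wedge)^0(BP_i)$, where the class is zero.
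\end{proof}

\begin{prop}
\label{compact}
In case (4), $T$ is stably linear over every skeleton $BG^{(n)}$ of $BG\simeq Y_{hG}$.
\end{prop}
\begin{proof}
The map $J\colon B\Or\to B\GL_1(\Sph)$ is an infinite loop map. Let $Q$ be the cofiber of the corresponding map of connective spectra; its homotopy groups are finitely generated. The obstruction to stable linearity is the class $o\in Q^0(BG)$ of $\Sph^{T-d}$. By Corollary~\ref{euclid} and Lemma~\ref{pgroup}, $o$ vanishes on every finite subgroup of prime power order. By Lemma~\ref{detect}, its image in the cohomology of $BG$ with coefficients in the Postnikov truncation $Q_{\le n}$ is zero. So $o$ lifts to the $n$-connected cover of $Q$, and therefore vanishes on $BG^{(n)}$.
\end{proof}

\subsection{Putting it together}
\begin{proof}[Proof of Theorem~\ref{FCEP}]
Case (1) was proved in \S\ref{s_shear}. For $d\le3$ the inclusion of $\Or_d$ in the homeomorphism group $\Top_d$ of $\R^d$ is a homotopy equivalence. This is elementary for $d\le1$, and is due to Kneser~\cite{Kne26} for $d=2$ and Hatcher~\cite{Hat83} for $d=3$. So $T$ has a vector bundle structure, and~\eqref{linearcase} gives case (2). Case (3) follows from~\eqref{linearcase} and Proposition~\ref{cryst}.

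In case (4), fix $k$ and choose $n>\max(d+2-k,0)$. Let $X'$ be the pullback of $X$ along $BG^{(n)}\to BG$, and let $\tau'=\tau|_{X'}$. By Proposition~\ref{compact} and Lemma~\ref{shear}, the middle map in
\[
 B_\tau^{d-T-V}\longleftarrow B_{\tau'}^{d-T-V}\overset{\simeq}{\longrightarrow}\MT(\tau^\eff|_{X'})\longrightarrow\MT\tau^\eff
\]
exists and is an equivalence. The outer maps are Thom spectra of $n$-connected maps, with fibrations of rank zero, so they are $n$-connected. By~\eqref{IZ} they induce isomorphisms on $[-,\Sigma^{d+2-k}I_\Z]$. Now apply Theorem~\ref{reduction}.
\end{proof}

\section{Uniqueness of the effective symmetry}
\label{s_unique}

Different twists can have isomorphic groups of IFTs in a given dimension. The next theorem shows that such coincidences cannot survive all changes of the symmetry group.

\begin{thm}
\label{unique}
Let a Lie group $G$ act smoothly on $\R^d$, $d\ge0$, and let $\tau,\tau'$ be twists on $BG$. Suppose that for every homomorphism $\varphi\colon\Gamma\to G$ from a finitely presented group there is an abstract isomorphism
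\[
 \Ph_0^\Gamma(\R^d;\varphi^*\tau)\cong[\MT(\varphi^*\tau'),\Sigma^{d+2}I_\Z].
\]
Then $\tau'=\tau^\eff$ in $[BG,\cT]$.
\end{thm}

\begin{lem}
\label{lowdegree}
Let $\tau=1+s+\omega$ be a twist on a connected finite complex $X$. The isomorphism types of $\pi_0\MT\tau$ and $\pi_1\MT\tau$ determine whether $s=0$ and whether $\omega=0$.
\end{lem}
\begin{proof}
By the Thom isomorphism, $\pi_0\MT\tau$ is $\Z$ if $s=0$ and $\Z/2$ otherwise. For $\omega$, consider the mod $2$ homotopy group $\pi_1(\MT\tau\wedge\Sph/2)$. It is an extension of the $2$-torsion of $\pi_0\MT\tau$ by $\pi_1\MT\tau\otimes\Z/2$, so its order is determined by the two given groups.

We compute this order with the Atiyah--Hirzebruch spectral sequence. The Moore spectrum $\Sph/2$ has $\pi_0=\pi_1=\Z/2$, with $k$-invariant $\Sq^2$. As $B\Spin$ is $3$-connected, $H_i(\MT\tau;\Z/2)\cong H_i(X;\Z/2)$ for $i\le2$. The Thom class satisfies $\Sq^2U=w_2(-V)U=\omega U$. We obtain an exact sequence
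\[
 H_2(X;\Z/2)\overset{\omega}{\longrightarrow}\Z/2\longrightarrow\pi_1(\MT\tau\wedge\Sph/2)\longrightarrow H_1(X;\Z/2)\longrightarrow0.
\]
So the order is $2\,|H_1(X;\Z/2)|$ if $\omega=0$ and $|H_1(X;\Z/2)|$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $\Sigma$ be a circle or a closed connected aspherical surface, and let $\varphi\colon\pi_1\Sigma\to G$ be a homomorphism. Put
\[
 I^n=[\MT(\varphi^*\tau^\eff),\Sigma^nI_\Z],\qquad J^n=[\MT(\varphi^*\tau'),\Sigma^nI_\Z].
\]
Apply the hypothesis and Theorem~\ref{FCEP} to $\pi_1\Sigma\times\Z^m$, with $\Z^m$ mapping trivially to $G$. The torus splits stably into spheres, so for every $m\ge 0$,
\[
 \bigoplus_{j=0}^m(I^{d+2-j})^{\oplus\binom mj}\cong\bigoplus_{j=0}^m(J^{d+2-j})^{\oplus\binom mj}.
\]
Finitely generated abelian groups can be cancelled from direct sums. By induction on $m$, we get $I^n\cong J^n$ for all $n\le d+2$, and in particular for $n\le2$. By~\eqref{IZ}, the two Thom spectra then have isomorphic $\pi_0$ and isomorphic $\pi_1$.

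Write $\tau'=1+s'+\omega'$. The top mod $2$ cohomology group of $\Sigma$ is $\Z/2$, so Lemma~\ref{lowdegree} gives $\varphi^*s'=\varphi^*s^\eff$ for circles and $\varphi^*\omega'=\varphi^*\omega^\eff$ for surfaces. The first equality implies $s'=s^\eff$.

Let $G^\delta$ be $G$ with the discrete topology. Every class in $H_2(BG^\delta;\Z/2)$ is represented by a closed connected surface, which is aspherical once we add a handle. So $\omega'+\omega^\eff$ vanishes on $BG^\delta$. This class corresponds to a central extension of Lie groups $\mu_2\to\widetilde G\to G$, and we have shown that there is an abstract homomorphism $\widetilde G\to\mu_2$ restricting to the identity on $\mu_2$. Every element in the image of the exponential map is a square, so this homomorphism is trivial near the identity, hence continuous. The extension splits, and $\omega'=\omega^\eff$.
\end{proof}

\section{Failure of the principle in dimensions four and above}
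\label{s_failure}

\begin{thm}
\label{failure}
There are examples of each of the following kinds:
\begin{enumerate}
 \item for every $d\ge4$, a discrete group $G$ acting on $Y=\R^d$;
 \item for all large $d$, a finitely presented group $G$ acting freely and properly on $Y=\R^d$;
 \item for all large $d$, the trivial group $G$ and a topological $d$-manifold $Y$,
\end{enumerate}
such that, for the twist $\tau=1$ on $X=Y_{hG}$, both $\Ph_0^G(Y;\tau)$ and $[\MT\tau^\eff,\Sigma^{d+2}I_\Z]$ are finitely generated, and the first has a strictly smaller torsion subgroup than the second.
\end{thm}

The source of the examples is the classical fact that Rokhlin's theorem fails for topological spin bundles. Let $M=S^4\cup_2e^5$ be the Moore space, and let $\nu$ generate $\pi_3\Sph\cong\Z/24$.

\subsection{A bundle over the Moore space}
We use the following results. First, $\pi_4B\Top\cong\Z\oplus\Z/2$, and the fiber of $J\colon B\Top\to B\GL_1(\Sph)$ has $\pi_4\cong\Z$~\cite{KS77,Mil88}. Second, the stabilization map $\Top_4/\Or_4\to\Top/\Or$ is $5$-connected~\cite[Theorem 8.7A]{FQ90}.

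\begin{lem}
\label{bundle}
There is an $\R^4$-bundle $\xi\colon M\to B\Top_4$ such that the $4$-cell of the Thom spectrum $M^{4-\xi}$ is attached to the $0$-cell by $12\nu$.
\end{lem}
\begin{proof}
Let $t\in\pi_4B\Top$ be the element of order $2$. Since $\pi_5B\GL_1(\Sph)=\pi_4\Sph=0$, the kernel of $J\colon\pi_4B\Top\to\pi_3\Sph$ is infinite cyclic. So $J(t)\ne0$, and therefore $J(t)=12\nu$. This is divisible by $2$, so it is not detected by $\Sq^4$; that is, $w_4(t)=0$.

The map $\Or/\Or_4\to\Top/\Top_4$ has the same fiber as $\Top_4/\Or_4\to\Top/\Or$, so it is also $5$-connected. Hence there is an exact sequence
\[
 \Z\longrightarrow\pi_4B\Top_4\longrightarrow\pi_4B\Top\longrightarrow0
\]
in which $1$ maps to $TS^4$, a bundle with Euler number $2$. Any lift of $t$ has even Euler number, since $w_4(t)=0$. So there is a lift $\widetilde t$ with Euler number $0$. Then $2\widetilde t$ is a multiple of $TS^4$ with Euler number $0$, hence is zero. So $\widetilde t$ extends to a map $\xi$ on $M$. The attaching map in question is $\pm J(t)=12\nu$.
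\end{proof}

Write $\Omega_n=\Omega_n^\Spin$ and $A_n=\pi_n(\MTSpin\wedge M^{4-\xi})$. These groups are finitely generated.

\begin{lem}
\label{torsion}
For all $n$ we have $|\tors A_n|\le|\tors\Omega_n(M)|$. The inequality is strict if $n\ge4$ and $n\equiv4\bmod8$.
\end{lem}
\begin{proof}
The cofiber sequence $\Sph\to M^{4-\xi}\to\Sigma^\infty M$ gives an exact sequence
\begin{equation}
\label{LES}
 \tOmega_{n+1}(M)\longrightarrow\Omega_n\overset{i}{\longrightarrow}A_n\overset{j}{\longrightarrow}\tOmega_n(M)\longrightarrow\Omega_{n-1}.
\end{equation}
The groups $\tOmega_*(M)$ are finite, so $\ker i$ is finite and $\tors A_n\cap\ker j=i(\tors\Omega_n)$. Therefore
\[
 |\tors A_n|\le|\tors\Omega_n|\cdot|\tOmega_n(M)|=|\tors\Omega_n(M)|,
\]
and equality requires $j(\tors A_n)=\tOmega_n(M)$.

Next we compute $A_4$. The boundary map $\pi_4\Sigma^\infty M=\Z/2\to\pi_3\Sph$ is injective by Lemma~\ref{bundle}, and $\pi_4\Sph=0$. So $\pi_4M^{4-\xi}=0$. The cofiber $\MTSpin/\Sph$ of the unit is $3$-connected, with $\pi_4=H_4(B\Spin)=\Z$. Thus $A_4$ injects into
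\[
 \pi_4\bigl((\MTSpin/\Sph)\wedge M^{4-\xi}\bigr)\cong\Z.
\]
Since $\Omega_3=0$ and $\Omega_4\cong\Z$, the sequence~\eqref{LES} reads $0\to\Omega_4\to A_4\to\Z/2\to0$. So $A_4\cong\Z$, and it has a generator $y$ with $2y=i(\kappa)$, where $\kappa$ is the class of the K3 surface.

Now let $n=8r+4$. We use that $\widehat A(\kappa)=2$, that some $b\in\Omega_8$ has $\widehat A(b)=1$, and that $\widehat A$ takes even values on $\Omega_{8r+4}$ (see~\cite{LM89}). The sequence~\eqref{LES} is a sequence of $\Omega_*$-modules. If equality held in degree $n$, then $b^ry-i(c)$ would be torsion for some $c\in\Omega_n$. Then $b^r\kappa-2c$ would be torsion, since $\ker i$ is finite. This gives $\widehat A(c)=1$, a contradiction.
\end{proof}

\subsection{Realizing the bundle by group actions}
We need three more results. McDuff~\cite[Theorem 2.5]{McD80}, extending work of Mather and Thurston, shows that $B\Top_4^\delta\to B\Top_4$ has acyclic fiber; see also~\cite{Nar23}. Kan--Thurston~\cite{KT76} show that every connected space receives a homology isomorphism from some $B\Gamma$ with $\Gamma$ discrete, and $B\Gamma$ can be taken to be a finite complex if the space is one~\cite{Mau81}. Stallings~\cite{Sta62} shows that a product of two contractible open PL manifolds of positive dimension is homeomorphic to Euclidean space if its dimension is at least $5$.

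\begin{proof}[Proof of Theorem~\ref{failure}]
In each case we will arrange the following.
\begin{quote}
$(*)$ There are a group $\Gamma$, a homology isomorphism $B\Gamma\to M$, and an equivalence $Y_{hG}\simeq B\Gamma\times(S^1)^7$ under which $\Sph^{T-d}$ is the pullback of $\Sph^{\xi-4}$.
\end{quote}
Assume $(*)$. Then $w_1(T)=w_2(T)=0$, so $\tau^\eff=1$. The Thom isomorphism shows that $(B\Gamma)^{4-\xi}\to M^{4-\xi}$ is an equivalence, and so is $\Sigma^\infty B\Gamma_+\to\Sigma^\infty M_+$. By Theorem~\ref{reduction}, the two groups in the theorem are
\[
 [\MTSpin\wedge M^{4-\xi}\wedge(S^1)^7_+,\Sigma^{d+2}I_\Z]\quad\text{and}\quad[\MTSpin\wedge M_+\wedge(S^1)^7_+,\Sigma^{d+2}I_\Z].
\]
They are finitely generated. By~\eqref{IZ}, their torsion subgroups have orders
\[
 \prod_{j=0}^7|\tors A_{d+1-j}|^{\binom7j}\quad\text{and}\quad\prod_{j=0}^7|\tors\Omega_{d+1-j}(M)|^{\binom7j}.
\]
As $d\ge4$, one of the numbers $d+1-j$ is positive and congruent to $4$ modulo $8$. By Lemma~\ref{torsion}, the first order is strictly smaller. It remains to arrange $(*)$.

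For (1), let $M'$ be the pullback of $B\Top_4^\delta\to B\Top_4$ along $\xi$. By McDuff's theorem, $M'\to M$ is a homology isomorphism. Choose a homology isomorphism $B\Gamma\to M'$. The composite $B\Gamma\to B\Top_4^\delta$ is induced by an action of $\Gamma$ on $\R^4$, whose associated $\R^4$-bundle is the pullback of $\xi$. Let $G=\Gamma\times\Z^7$ act on $\R^4\times\R^{d-4}$, with $\Gamma$ acting on the first factor and $\Z^7$ acting trivially. Then $(*)$ holds by Corollary~\ref{euclid}.

For (2) and (3), choose a homology isomorphism $B\Gamma\to M$ with $B\Gamma$ a finite complex. Let $U\simeq B\Gamma$ be an open regular neighborhood of it in some $\R^m$, and let $N_0$ be the total space of the pullback of $\xi$ to $U$. This is a topological manifold, and its tangent microbundle is the sum of $\xi$ and the trivial bundle $TU$~\cite[\S5]{Mil64}. For $d\ge m+11$, put
\[
 N=N_0\times(S^1)^7\times\R^{d-m-11}.
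\]
Then $(*)$ holds for the trivial group acting on $N$, which proves (3). The universal cover $\widetilde U$ is contractible, so $\xi$ is trivial over it, and $\widetilde N\cong\widetilde U\times\R^{d-m}$. By Stallings' theorem, $\widetilde N\cong\R^d$. The group $G=\Gamma\times\Z^7$ acts freely and properly on it. The projection $\widetilde N_{hG}\to N$ is an equivalence which pulls the tangent bundle of $N$ back to $T$, so $(*)$ holds again.
\end{proof}

\begin{rem}
For $d=4$, a single factor of $\Z$ is enough in (1). The sequence~\eqref{LES} gives $A_5\cong\Z/2$ and shows that $A_6$ is finite. So $\Ph_0^{\Gamma\times\Z}(\R^4;1)\cong\Z/2$, whereas the FCEP predicts $\Z/2\oplus\Z/2$. Changing~\eqref{MCB} cannot repair this. The data is pulled back from $B\Gamma$, which carries no nontrivial twist, so every rule compatible with pullback makes the same prediction.
\end{rem}

\section{Examples}
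\label{s_examples}

In this section $Y=\R^d$ and the actions are affine, so $X=BG_b$ and $T$ is the bundle of the linear part of the action.

\subsection{Classes D and A}
If $W$ is a rank-zero virtual bundle on $X$, then Lemma~\ref{shear}, applied to $\tau=1$ and $-W$, gives $\MT(w(W))\simeq\MTSpin\wedge X^W$. Let $G$ act by a representation with bundle $V_\lambda$. Spinless fermions in class D have $\tau=1$, so
\[
 \MT\tau^\eff\simeq\MTSpin\wedge(BG)^{d-V_\lambda}.
\]
For spin-$1/2$ fermions, $\omega=w_2(V')+w_1(V')^2$ for the bundle $V'$ of a representation of some dimension $d'$. Thus $\tau=w(V'+\Det V')$, and
\[
 \MT\tau^\eff\simeq\MTSpin\wedge(BG)^{V'+\Det V'-V_\lambda+d-d'-1}.
\]
For class A, replace $BG$ by $BG\times B\T$ and add $c_1$ to $\omega$; this replaces $\Spin$ by $\Spin^c$. These are the spectra in~\cite[\S2]{Deb21}, so we recover Theorem 2.8 there. (Its exponent is printed as $d+k+2$; with homological grading it is $d+2-k$. The two agree in the degree $k=0$ used for phases.)

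\subsection{Reflections acting on the internal symmetry}
Let $G_f$ be generated by a unitary internal group $K$ and an element $R$ which acts on space by a reflection. Let $x\in H^1(BG_b;\Z/2)$ be the class detecting $R$, so $w(T)=1+x$.

If $R$ is unitary, then $\tau^\eff=1+x+(\omega+x^2)$. The effective structure on a manifold is thus given by $w_1=x$ and $w_2=\omega$. Table~\ref{reflections} lists the result for $K=\mu_2$, $\T$ and $\SU_2$. All seven time-reversal-invariant symmetry types of~\cite[\S9.2]{FH21} occur. The last four rows show that phase homology yields the $\Pin^{\tilde c\pm}$ and $\Pin^{h\pm}$ classifications, as asked in~\cite[\S7.2]{Deb21}.

\begin{table}[ht]
\begin{tabular}{llllll}
\toprule
$K$ & Action of $R$ on $K$ & $R^2$ & $\omega$ & Effective type & Class\\
\midrule
$\mu_2$ & trivial & $1$ & $0$ & $\Pin^+$ & DIII\\
$\mu_2$ & trivial & $(-1)^F$ & $x^2$ & $\Pin^-$ & BDI\\
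$\T$ & trivial & $1$ & $w_2(E)$ & $\Pin^c$ & AIII\\
$\T$ & inversion & $1$ & $w_2(E)$ & $\Pin^{\tilde c+}$ & AII\\
$\T$ & inversion & $(-1)^F$ & $w_2(E)+x^2$ & $\Pin^{\tilde c-}$ & AI\\
$\SU_2$ & trivial & $1$ & $w_2(E)$ & $\Pin^{h+}$ & CI\\
$\SU_2$ & trivial & $(-1)^F$ & $w_2(E)+x^2$ & $\Pin^{h-}$ & CII\\
\bottomrule
\end{tabular}
\caption{Effective symmetry types for a unitary reflection. The bundle $E$ is associated to the projection of $G_b$ onto $\SO_2$, $\Or_2$ or $\SO_3$.}
\label{reflections}
\end{table}

If $R$ is antiunitary, then $s=x$ and $\tau^\eff=1+\omega$, so the effective type is $\Spin\times_{\mu_2}G_f$. For $R^2=1$ and $G_f=\mu_2\times\Z/2$, $\T\times\Z/2$ and $\T\rtimes\Z/2$, this gives $\Spin\times\Z/2$, $\Spin^c\times\Z/2$ and $\Spin\times_{\mu_2}\Pin_2^+$. These are the three types which~\cite[\S7.2]{Deb21} matches with the classification of Kobayashi--Zhang--Wang--Barkeshli and asks to derive from the ansatz.

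\subsection{Wallpaper groups in class C}
\begin{prop}
Let $G$ be a wallpaper group, $\widetilde G$ any central extension of $G$ by $\mu_2$, and $s\in H^1(BG;\Z/2)$ any class. For the fermionic group $\SU_2\times_{\mu_2}\widetilde G$ with grading $s$,
\[
 \Ph_0^G(\R^2;\tau)\cong H_3(BG;\Z_{s+w_1})\oplus\begin{cases}\Z^2,&s=w_1,\\0,&s\ne w_1.\end{cases}
\]
\end{prop}
\begin{proof}
Here $X=B\SO_3\times BG$, and the fiber of $B_{\tau^\eff}\to BG$ is $B\Spin^h$. The $\Spin^h$ bordism groups in degrees $0$ to $3$ are $\Z,0,0,0$~\cite[\S9.3]{FH21}. The Atiyah--Hirzebruch spectral sequence of this fibration therefore gives $\pi_3\MT\tau^\eff\cong H_3(BG;\Z_{s+w_1})$. Since $G$ is virtually $\Z^2$, its rational homology vanishes above degree $2$, so this group is finite. Rationally, $B_{\tau^\eff}$ is $BG\times B\SO_3\times B\SO$, so $\pi_4\MT\tau^\eff\otimes\Q\cong H_0(BG;\Q_{s+w_1})^{\oplus2}$. Apply Theorem~\ref{FCEP} and~\eqref{IZ}.
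\end{proof}

\section{Conclusion and outlook}
\label{s_outlook}

\subsection{Proper actions in low dimensions}
The dimension $4$ in Theorem~\ref{failure}(1) is optimal, but we have not determined the least dimension in which (2) or (3) occurs. We also do not know whether the principle fails for some proper cocompact action on $\R^d$ of a group that is not crystallographic.

\subsection{Beyond the ansatz}
Theorem~\ref{FCEP} shows that the rule of~\cite{MCB23} follows from the Freed--Hopkins ansatz. It does not show that the ansatz classifies lattice systems. A microscopic computation that disagreed with~\eqref{MCB} for an affine action would now refute the ansatz itself, which gives a way to test it against the alternative in~\cite{SAC26}.

\end{document}
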